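\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\qcc}{\mathrm{qcc}}
\newcommand{\qcoh}{\mathrm{qcoh}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fun}{Fun}
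\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}

\title{A short proof of the integral representation theorem\\ for DQ-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gepner and Petit proved that the linear colimit-preserving functors between $\infty$-categories of quasicoherent cohomologically complete DQ-modules on smooth algebraic varieties are exactly the integral transforms. We give a short proof of this theorem. For an affine source it is an instance of the Eilenberg--Watts theorem, and a finite filtration attached to an affine covering reduces the general case to that one. The argument uses no compact generator, K\"unneth formula or duality, and it does not assume the commutative case. We also recover their deformation theorem and their description of coherent kernels.
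\end{abstract}

\tableofcontents

\section{Introduction}

Linear operations can often be described by kernels. A continuous operator on test functions is given by integration against a distribution on a product. By the theorem of Eilenberg and Watts, a colimit-preserving functor between categories of modules is the tensor product with a bimodule, namely the value of the functor on the ring. In algebraic geometry, if $p$ and $q$ are the projections from $Y\times X$ to $X$ and $Y$, a complex $K$ on the product defines the \emph{Fourier--Mukai transform}
\[
M\longmapsto q_*(K\otimes p^*M),
\]
and one asks which functors are of this form.

These transforms came to prominence with Mukai's duality for abelian varieties \cite{Mukai}. Orlov showed that they account for all fully faithful exact functors between bounded derived categories of smooth projective varieties \cite{Orlov}. To\"en then proved that, at the level of dg-categories, every continuous linear functor between categories of quasicoherent complexes has a kernel \cite{Toen}, and Ben-Zvi, Francis and Nadler extended this to perfect stacks \cite{BFN}. The last two proofs rest on compact generation \cite{BVdB}.

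In deformation quantization, the structure sheaf of a smooth complex variety $X$ is replaced by a DQ-algebroid $\A_X$ over $R=\CC[[\hbar]]$. Quantized Fourier--Mukai transforms appear in \cite{BBP}, and their general formalism is due to Kashiwara and Schapira \cite{KS}. The substitute for quasicoherent complexes is Petit's category $\D_\qcc(\A_X)$ of qcc-modules \cite{PetitDG}. Gepner and Petit \cite[Theorem 4.19 and the formula following it]{GP} proved that the functor
\begin{gather*}
\Phi\colon \D_\qcc(\A_{Y\times X^{\mathrm a}})\longrightarrow
\Fun_{\D_\cc(R)}\bigl(\D_\qcc(\A_X),\D_\qcc(\A_Y)\bigr),\\
\Phi_K(M)=q_*\bigl(K\ctensor_{p^{-1}\A_X}p^{-1}M\bigr),
\end{gather*}
is an equivalence for all smooth $X$ and $Y$. Their proof starts from the existence of a compact generator of $\D_\qcc$ and the classification of its compact objects. It establishes a K\"unneth formula for mapping complexes, deduces that $\D_\qcc$ turns products into tensor products, and shows that $\D_\qcc(\A_X)$ is dualizable by checking the triangle identities for the diagonal kernel. This produces an abstract equivalence, which is finally identified with $\Phi$.

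We prove the same theorem (Theorem \ref{thm:main}) without any of these steps, by working with $\Phi$ itself. If $X$ is affine and $\A_X$ is a sheaf of algebras with ring of sections $A$, then kernels and functors are both the same thing as right $A$-modules in $\D_\qcc(\A_Y)$. If $j\colon U\to X$ is an open subset, then extending a kernel from $Y\times U$ corresponds to composing a functor with $j^{-1}$, and restricting a kernel corresponds to composing with $j_*$. Finally, every kernel and every functor is a finite extension of objects coming from affine open subsets. Besides the Eilenberg--Watts theorem and formal properties of completion, the inputs are the projection formula, flat base change, and the description of quasicoherent complexes along an affine morphism.

Several of these ideas have been used before. The closest work is Nyman's study of right exact functors between \emph{abelian} categories of quasicoherent sheaves \cite{Nyman}. He also starts from the affine case, and the two formulas of Lemma \ref{lem:local} are the quantized forms of those in \cite[\S 3]{Nyman}. In his setting the representation theorem fails, because of functors such as $H^1(\mathbb P^1;-)$ that kill all direct images from affine open subsets. Lemma \ref{lem:devissage} excludes such functors in the stable setting. That lemma is a form of the Mayer--Vietoris induction over Bousfield localizations that is used to construct generators in \cite{BVdB,Rouquier,LVdB}. Testing statements modulo $\hbar$ is the method of \cite{KS}, and Proposition \ref{prop:affine} is a relative and unbounded version of the affine comparison in the last section of \cite{PetitDG}. Our contribution is the observation that these tools suffice.

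Section \ref{sec:complete} recalls the formal properties of linear $\infty$-categories and of completion. Section \ref{sec:DQ} treats qcc-modules on open coverings and along an affine factor, and Section \ref{sec:FM} proves the representation theorem. Each of these two sections ends with a complement that the main proof does not use: the deformation theorem (Theorem \ref{thm:deformation}) and the description of coherent kernels (Theorem \ref{thm:coherent}), both due to \cite{GP}. Compact objects occur only in the latter. An appendix recalls how the derived operations are constructed.

\section{\texorpdfstring{$\hbar$}{h}-complete \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:complete}

Throughout, $R=\CC[[\hbar]]$, and a variety is a smooth complex algebraic variety with its Zariski topology. We write $\D(-)$ for unbounded derived $\infty$-categories, and all operations on complexes are derived. The material of this section is standard.

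\subsection{Linear \texorpdfstring{$\infty$}{infinity}-categories}

A \emph{linear $\infty$-category} is a $\D(R)$-module in presentable $\infty$-categories. A \emph{linear functor} is a morphism of such modules, so it preserves colimits. Linear functors from $\C$ to $\E$ form a linear $\infty$-category $\Fun_R(\C,\E)$, in which colimits are computed objectwise. For an $R$-algebra $A$, we write $\LMod_A(\E)$ and $\RMod_A(\E)$ for left and right $A$-modules in $\E$. We use the Eilenberg--Watts theorem in the following form.

\begin{theorem}[{\cite[Theorems 4.8.4.1 and 4.8.4.6]{HA}}]\label{thm:EW}
Let $A$ be an $R$-algebra and $\E$ a linear $\infty$-category. Evaluation at the bimodule $A$ is an equivalence $\Fun_R(\D(A),\E)\to\RMod_A(\E)$. Moreover, $\D(A)\otimes_{\D(R)}\E\simeq\LMod_A(\E)$.
\end{theorem}

\subsection{Modules over algebroid stacks}

An $R$-algebroid is an $R$-linear stack that is locally associated with a sheaf of $R$-algebras; see \cite[\S 2.1]{KS}. The next proposition records the usual operations on its modules. Its proof is recalled in Appendix \ref{app}.

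\begin{proposition}\label{prop:operations}
Let $\B$ be an $R$-algebroid on a variety $Y$. Then $\D(\B)$ is a linear $\infty$-category, and the following hold.
\begin{enumerate}
\item For a morphism of varieties $f\colon Z\to Y$, the adjunction $f^{-1}\dashv f_*$ between $\D(\B)$ and $\D(f^{-1}\B)$ is an adjunction of linear functors. The same is true of extension and restriction of scalars, and of extension by zero from and restriction to an open subset. Tensor products of bimodules over $R$-flat algebroids are bilinear.
\item If $A$ is an $R$-algebra and either $A$ or $\B$ is flat over $R$, then $\LMod_A(\D(\B))\simeq\D(\B\otimes_RA)$, compatibly with the forgetful functors to $\D(\B)$.
\end{enumerate}
\end{proposition}

\subsection{\texorpdfstring{$\hbar$}{h}-completion}\label{subsec:completion}

Let $\C$ be a linear $\infty$-category, and write $M/\hbar$ for the cofiber of $\hbar\colon M\to M$. An object $N$ is \emph{local} if $N/\hbar\simeq0$. An object $M$ is (cohomologically) \emph{complete} if $\Map(N,M)\simeq0$ for all local $N$. The full subcategory $\C^\cc$ of complete objects is reflective, and the fiber of the completion map $M\to\widehat M$ is local \cite[\S 7.3.1]{SAG}. We write $\D_\cc(\B)$ for $\D(\B)^\cc$.

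Thus $\C^\cc$ is the localization of $\C$ at the maps that are equivalences modulo $\hbar$. Linear functors, and in particular the operations of tensoring with objects of $\D(R)$, commute with $M\mapsto M/\hbar$ and therefore preserve these maps. This has the following formal consequences.
\begin{itemize}
\item The $\infty$-category $\C^\cc$ is linear, its colimits and its $\D(R)$-action being the completions of those of $\C$. The $A$-modules in $\C^\cc$ are the $A$-modules in $\C$ whose underlying object is complete.
\item Linear and bilinear functors induce linear and bilinear functors on completions.
\item A linear functor with a linear left adjoint preserves complete objects, and so commutes with completion. This applies to direct images, restriction of scalars and restriction to open subsets.
\item If $\E$ has no nonzero local object, every linear functor $\C\to\E$ inverts the equivalences modulo $\hbar$, so that
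\begin{equation}\label{eq:univ}
\Fun_R(\C^\cc,\E)\simeq\Fun_R(\C,\E).
\end{equation}
\end{itemize}
The action of $\D(R)$ on $\C^\cc$ factors through the symmetric monoidal localization $\D_\cc(R)$, which is an idempotent $\D(R)$-algebra. Hence, between $\D_\cc(R)$-modules, there is no difference between $\D_\cc(R)$-linear and $\D(R)$-linear functors \cite[Proposition 4.8.2.10]{HA}. We may therefore write $\Fun_R$ for $\Fun_{\D_\cc(R)}$.

\subsection{The \texorpdfstring{$\gr$}{gr} functor}\label{subsec:gr}

Let $\B$ be an algebroid without $\hbar$-torsion, and put $\gr\B=\B\otimes_R\CC$. Extension and restriction of scalars give an adjunction $\gr\colon\D(\B)\rightleftarrows\D(\gr\B)\colon\iota$, in which $\iota$ is conservative and $\iota\gr M\simeq M/\hbar$. It follows that $\gr\widehat M\simeq\gr M$, and that
\[
\gr\colon\D_\cc(\B)\longrightarrow\D(\gr\B)\quad\text{is conservative and preserves colimits.}
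\]

By associativity of tensor products, $\gr$ commutes with inverse images, extension of scalars and tensor products. It also commutes with direct images and restriction of scalars: if $g$ is one of these functors, the comparison map becomes the equivalence $g(M)/\hbar\to g(M/\hbar)$ after applying $\iota$. Consequently $\gr$ carries the units and counits of these adjunctions to the corresponding units and counits modulo $\hbar$. See also \cite[\S 1.4]{KS}.

\section{DQ-algebras and DQ-modules}\label{sec:DQ}

\subsection{The \texorpdfstring{$\infty$}{infinity}-category of qcc-modules}

A \emph{DQ-algebra} on a variety $X$ is a sheaf $\A$ of $R$-algebras that is locally isomorphic to $\O_X[[\hbar]]$ with a star-product. In particular, $\A$ has no $\hbar$-torsion, $\A\cong\varprojlim\A/\hbar^n\A$, and $\A/\hbar\A\cong\O_X$. A \emph{DQ-algebroid} $\A_X$ is an $R$-algebroid whose sheaves of endomorphisms are DQ-algebras, and $\A_{X^{\mathrm a}}$ denotes its opposite. We call an open subset $U\subset X$ a \emph{chart} if it is affine and $\A_X(U)$ has an object. On a chart, the choice of an object identifies $\A_X$ with a DQ-algebra. Every variety is covered by finitely many charts.

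The algebroid $\gr\A_X$ is equivalent to $\O_X$ \cite[Remark 2.1.17]{KS}, and we identify the two. Different identifications differ by a line bundle, which does not affect quasicoherence. If $Y$ also carries a DQ-algebroid, then $Y\times X$ carries a DQ-algebroid $\A_{Y\times X}$, whose formation commutes with restriction to open subsets of the factors. It comes with a morphism
\begin{equation}\label{eq:product}
q^{-1}\A_Y\otimes_Rp^{-1}\A_X\longrightarrow\A_{Y\times X}
\end{equation}
that reduces modulo $\hbar$ to the usual map $q^{-1}\O_Y\otimes_\CC p^{-1}\O_X\to\O_{Y\times X}$ \cite[\S 2.3]{KS}. We need nothing else about this algebroid.

An object $M\in\D(\A_X)$ is \emph{qcc} if it is complete and $\gr M$ has quasicoherent cohomology. Thus $\D_\qcc(\A_X)$ is the inverse image of $\D_\qcoh(\O_X)$ under the colimit-preserving functor $\gr\colon\D_\cc(\A_X)\to\D(\O_X)$. It is therefore a presentable stable subcategory of $\D_\cc(\A_X)$, closed under colimits and under the action of $\D(R)$. It has no nonzero local object.

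We use the following classical facts; see \cite[Propositions 3.9.2, 3.9.4 and 3.9.5]{Lipman} for the first and \cite[Tags 06Z0 and 0AVW]{Stacks} for the second.

\begin{proposition}\label{prop:classical}
Let $f\colon Z\to Y$ be a morphism of varieties.
\begin{enumerate}
\item The functor $f_*$ sends $\D_\qcoh(\O_Z)$ to $\D_\qcoh(\O_Y)$. On quasicoherent complexes it commutes with flat base change and satisfies the projection formula $f_*E\otimes F\simeq f_*(E\otimes f^*F)$.
\item If $f$ is affine, then $f_*\colon\D(\O_Z)\to\D(f_*\O_Z)$ and its left adjoint restrict to inverse equivalences between $\D_\qcoh(\O_Z)$ and the complexes of $f_*\O_Z$-modules whose cohomology is quasicoherent over $\O_Y$.
\end{enumerate}
\end{proposition}

\subsection{Open coverings}

Let $j\colon U\to X$ be an open subset, and put $\A_U=\A_X|_U$. The functors $j^{-1}$ and $j_*$ commute with completion and with $\gr$. By Proposition \ref{prop:classical}(1), they restrict to an adjunction of linear functors
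\[
j^{-1}\colon\D_\qcc(\A_X)\rightleftarrows\D_\qcc(\A_U)\colon j_*,
\]
whose counit is invertible.

\begin{lemma}\label{lem:devissage}
Let $(j_i\colon U_i\to X)_{1\le i\le n}$ be a finite open covering and $\E$ a linear $\infty$-category.
\begin{enumerate}
\item Every object of $\D_\qcc(\A_X)$ is a finite iterated extension of objects $j_{i*}N$ with $N\in\D_\qcc(\A_{U_i})$.
\item Every object of $\Fun_R(\D_\qcc(\A_X),\E)$ is a finite iterated extension of functors $G\circ j_i^{-1}$ with $G\in\Fun_R(\D_\qcc(\A_{U_i}),\E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define linear endofunctors $T_i$ of $\D_\qcc(\A_X)$ by the fiber sequences
\begin{equation}\label{eq:T}
T_i\longrightarrow\id\longrightarrow j_{i*}j_i^{-1}.
\end{equation}
The object $T_iM$ vanishes on $U_i$, and also on every open subset on which $M$ vanishes. Hence $T_1\cdots T_n\simeq0$. For an object $M$ and a linear functor $F$, we obtain towers
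\[
0\simeq T_1\cdots T_nM\to\cdots\to T_{n-1}T_nM\to T_nM\to M,
\qquad
0\simeq FT_1\cdots T_n\to\cdots\to FT_1T_2\to FT_1\to F.
\]
By \eqref{eq:T}, the successive cofibers are $j_{i*}(j_i^{-1}T_{i+1}\cdots T_nM)$ in the first tower and $(FT_1\cdots T_{i-1}j_{i*})\circ j_i^{-1}$ in the second.
\end{proof}

\subsection{Products with an affine variety}

\begin{proposition}\label{prop:affine}
Let $U$ be an affine variety with a DQ-algebra $\A_U$, and put $A=H^0(U;\A_U)$. For any variety $Y$ with a DQ-algebroid, direct image along $q\colon Y\times U\to Y$ is an equivalence
\[
q_*\colon\D_\qcc(\A_{Y\times U})\longrightarrow\LMod_A(\D_\qcc(\A_Y)).
\]
In particular, $N\mapsto\A_U\ctensor_AN$ is a linear equivalence $\D_\cc(A)\to\D_\qcc(\A_U)$.
\end{proposition}

\begin{proof}
Since $H^1(U;\O_U)=0$, the maps $\A_U/\hbar^{n+1}\A_U\to\A_U/\hbar^n\A_U$ are surjective on global sections, so $A\to\O(U)$ is surjective. As $\A_U$ has no $\hbar$-torsion, the kernel is $\hbar A$ and $A$ is flat over $R$. Thus $\B=\A_Y\otimes_RA$ has no $\hbar$-torsion, and
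\[
\gr\B=\O_Y\otimes_\CC\O(U)=q_*\O_{Y\times U}.
\]
By Proposition \ref{prop:operations}(2) and \S\ref{subsec:completion}, $\LMod_A(\D_\qcc(\A_Y))$ is the full subcategory of $\D_\cc(\B)$ consisting of those $N$ for which $\gr N$ has quasicoherent cohomology over $\O_Y$.

The morphism \eqref{eq:product} gives a morphism $q^{-1}\B\to\A_{Y\times U}$, and hence an adjunction
\[
\A_{Y\times U}\ctensor_{q^{-1}\B}q^{-1}(-)\colon\D_\cc(\B)\rightleftarrows\D_\cc(\A_{Y\times U})\colon q_*.
\]
By \S\ref{subsec:gr}, $\gr$ carries these two functors, with their unit and counit, to the adjunction of Proposition \ref{prop:classical}(2) for the affine morphism $q$. So both functors preserve the condition that $\gr$ be quasicoherent. On objects satisfying this condition, the unit and counit are equivalences after applying $\gr$, and therefore are equivalences. The last assertion is the case where $Y$ is a point.
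\end{proof}

\subsection{Reduction modulo \texorpdfstring{$\hbar$}{h}}

The following result of \cite[\S 3.4]{GP} says that $\D_\qcc(\A_X)$ deforms $\D_\qcoh(\O_X)$. It is not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:deformation}
An object $N\in\D(\O_X)$ is quasicoherent if and only if $\iota N$ is qcc, and $\gr$ induces an equivalence
\[
\D(\CC)\otimes_{\D(R)}\D_\qcc(\A_X)\longrightarrow\D_\qcoh(\O_X).
\]
\end{theorem}

\begin{proof}
The object $\iota N$ is complete, because $\gr$ kills local objects. As $\hbar$ acts by zero on any complex representing $N$, we have $\iota\gr\iota N\simeq\iota N\oplus\iota N[1]$. Hence $H^i(\gr\iota N)\cong H^i(N)\oplus H^{i+1}(N)$ as $\O_X$-modules (compare \cite{PetitDG}), which proves the first assertion.

By Theorem \ref{thm:EW}, base change along $\D(R)\to\D(\CC)$ is the operation $\LMod_\CC(-)$. By Proposition \ref{prop:operations}(2), $\gr$ induces an equivalence $\LMod_\CC(\D(\A_X))\simeq\D(\O_X)$ under which the forgetful functor becomes $\iota$. Since $\iota$ takes complete values, we may replace $\D(\A_X)$ by $\D_\cc(\A_X)$ here. The full subcategory $\LMod_\CC(\D_\qcc(\A_X))$ then corresponds to those $N$ for which $\iota N$ is qcc, that is, to $\D_\qcoh(\O_X)$.
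\end{proof}

\section{Fourier--Mukai transforms for DQ-modules}\label{sec:FM}

We fix varieties $X$ and $Y$ with DQ-algebroids $\A_X$ and $\A_Y$, and write $p$ and $q$ for the projections from $Y\times X$ to $X$ and $Y$.

\subsection{Operations on kernels}

Through \eqref{eq:product}, an $\A_{Y\times X^{\mathrm a}}$-module is a $(q^{-1}\A_Y,p^{-1}\A_X)$-bimodule. By Proposition \ref{prop:operations}(1) and \S\ref{subsec:completion}, the formula
\[
\Phi_K(M)=q_*\bigl(K\ctensor_{p^{-1}\A_X}p^{-1}M\bigr)
\]
defines a bilinear functor $\D_\cc(\A_{Y\times X^{\mathrm a}})\times\D_\cc(\A_X)\to\D_\cc(\A_Y)$. By \S\ref{subsec:gr}, we have
\begin{equation}\label{eq:grtensor}
\gr\bigl(K\ctensor_{p^{-1}\A_X}p^{-1}M\bigr)\simeq\gr K\otimes_{\O_{Y\times X}}p^*\gr M
\end{equation}
as complexes of $q^{-1}\O_Y$-modules. Since $q_*$ commutes with $\gr$, Proposition \ref{prop:classical}(1) shows that $\Phi_K(M)$ is qcc whenever $K$ and $M$ are. We thus obtain a linear functor
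\[
\Phi\colon\D_\qcc(\A_{Y\times X^{\mathrm a}})\longrightarrow\Fun_R\bigl(\D_\qcc(\A_X),\D_\qcc(\A_Y)\bigr).
\]
For an open subset $j\colon U\to X$, we write $\Phi^U$ for the same construction with $U$ in place of $X$, and we put $J=\id\times j\colon Y\times U\to Y\times X$.

\begin{lemma}\label{lem:local}
There are equivalences of linear functors
\[
\Phi_K\circ j_*\simeq\Phi^U_{J^{-1}K}
\qquad\text{and}\qquad
\Phi_{J_*L}\simeq\Phi^U_L\circ j^{-1},
\]
natural in $K\in\D_\qcc(\A_{Y\times X^{\mathrm a}})$ and $L\in\D_\qcc(\A_{Y\times U^{\mathrm a}})$.
\end{lemma}

\begin{proof}
Put $E=K\ctensor_{p^{-1}\A_X}p^{-1}M$. Applying $q_*$ to the unit $\eta\colon E\to J_*J^{-1}E$ gives a morphism of bilinear functors
\[
\Phi_K(M)\longrightarrow\Phi^U_{J^{-1}K}(j^{-1}M).
\]
Since $j^{-1}j_*\simeq\id$ and $J^{-1}J_*\simeq\id$, it suffices to show that $\eta$ is an equivalence when $M=j_*N$ with $N$ qcc, and when $K=J_*L$.

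In either case, one of the two factors on the right of \eqref{eq:grtensor} is the direct image under $J$ of a quasicoherent complex. Indeed, $\gr J_*L\simeq J_*\gr L$, and $p^*\gr j_*N\simeq J_*(p|_{Y\times U})^*\gr N$ by flat base change. By the projection formula, $\gr E$ is then a direct image under $J$, so its unit map $\gr\eta$ is an equivalence. As the source and target of $\eta$ are complete, $\eta$ is an equivalence.
\end{proof}

\subsection{Integral representations}

\begin{proposition}\label{prop:chart}
If $U\subset X$ is a chart, then $\Phi^U$ is an equivalence.
\end{proposition}

\begin{proof}
Regard $\A_U$ as a DQ-algebra, and put $A=H^0(U;\A_U)$. The last assertion of Proposition \ref{prop:affine}, formula \eqref{eq:univ} and Theorem \ref{thm:EW} give equivalences
\[
\Fun_R\bigl(\D_\qcc(\A_U),\D_\qcc(\A_Y)\bigr)
\xrightarrow{\ \sim\ }\Fun_R\bigl(\D(A),\D_\qcc(\A_Y)\bigr)
\xrightarrow{\ \sim\ }\RMod_A(\D_\qcc(\A_Y)).
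\]
The first is composition with $N\mapsto\A_U\ctensor_AN$, and the second is evaluation at $A$. By associativity of tensor products, the first sends $\Phi^U_K$ to the functor $N\mapsto q_*(K\ctensor_AN)$, naturally in $K$. The second sends this functor to $q_*K$, with the right action of $A$ inherited from $K$. So the composite of $\Phi^U$ with these two equivalences is
\[
q_*\colon\D_\qcc(\A_{Y\times U^{\mathrm a}})\longrightarrow\RMod_A(\D_\qcc(\A_Y)),
\]
which is an equivalence by Proposition \ref{prop:affine} applied to $\A_U^\op$.
\end{proof}

\begin{theorem}\label{thm:main}
For any smooth complex algebraic varieties $X$ and $Y$ with DQ-algebroids $\A_X$ and $\A_Y$, the functor $K\mapsto q_*(K\ctensor_{p^{-1}\A_X}p^{-1}(-))$ is an equivalence of $\D_\cc(R)$-linear $\infty$-categories
\[
\Phi\colon\D_\qcc(\A_{Y\times X^{\mathrm a}})\xrightarrow{\ \sim\ }
\Fun_{\D_\cc(R)}\bigl(\D_\qcc(\A_X),\D_\qcc(\A_Y)\bigr).
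\]
\end{theorem}

\begin{proof}
Cover $X$ by finitely many charts $U_1,\dots,U_n$, and let $j\colon U\to X$ be one of them. The adjunction $j^{-1}\dashv j_*$ is linear and has invertible counit. On categories of linear functors, it therefore makes $F\mapsto F\circ j_*$ left adjoint to $G\mapsto G\circ j^{-1}$, again with invertible counit.

Let $K$ be a qcc kernel on $Y\times X$, and let $K'=J_*L$ for a qcc kernel $L$ on $Y\times U$. The first formula of Lemma \ref{lem:local} gives a commutative square of mapping spectra
\[
\xymatrix@C=3pc{
\Map(K,K')\ar[r]^-{\Phi}\ar[d]_-{J^{-1}} & \Map(\Phi_K,\Phi_{K'})\ar[d]^-{(-)\circ j_*}\\
\Map(J^{-1}K,J^{-1}K')\ar[r]^-{\Phi^U} & \Map(\Phi_K\circ j_*,\Phi_{K'}\circ j_*).
}
\]
Both vertical maps are equivalences by adjunction: on the left because $K'=J_*L$, and on the right because $\Phi_{K'}\simeq\Phi^U_L\circ j^{-1}$ by the second formula of Lemma \ref{lem:local}. The bottom map is an equivalence by Proposition \ref{prop:chart}. Hence so is the top map.

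The kernels $K'$ for which $\Map(K,K')\to\Map(\Phi_K,\Phi_{K'})$ is an equivalence are closed under extensions. By Lemma \ref{lem:devissage}(1), applied to the covering of $Y\times X$ by the $Y\times U_i$, every qcc kernel is among them. Thus $\Phi$ is fully faithful.

Since $\Phi$ is exact and fully faithful, its essential image is closed under extensions. For each chart $U$ of the covering, this image contains every functor $G\circ j^{-1}$: by Proposition \ref{prop:chart} we may write $G\simeq\Phi^U_L$, and then $G\circ j^{-1}\simeq\Phi_{J_*L}$. By Lemma \ref{lem:devissage}(2), $\Phi$ is essentially surjective.
\end{proof}

\subsection{Coherent kernels}

We conclude by deducing \cite[Theorem 4.22]{GP}, following the argument of \cite[Theorem 3.12]{PetitFM}. This uses three published results that were not needed above.
\begin{enumerate}
\item[(a)] The category $\D_\qcoh(\O_X)$ has a compact generator \cite[Theorem 3.1.1]{BVdB}.
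\item[(b)] For $X$ and $Y$ smooth and proper, the classical transform with a quasicoherent kernel preserves compact objects if and only if the kernel lies in $\D^{\mathrm b}_\coh(\O_{Y\times X})$ \cite[Theorem 8.15]{Toen}.
\item[(c)] A complex of modules over a DQ-algebroid is bounded with coherent cohomology if and only if it is complete and its image under $\gr$ is bounded with coherent cohomology \cite[Theorems 1.6.1 and 1.6.4]{KS}, \cite[Proposition 3.11]{PetitFM}.
\end{enumerate}

\begin{theorem}\label{thm:coherent}
If $X$ and $Y$ are proper, then $\Phi$ restricts to an equivalence between $\D^{\mathrm b}_\coh(\A_{Y\times X^{\mathrm a}})$ and the full subcategory of linear functors that preserve compact objects.
\end{theorem}

\begin{proof}
Let $K$ be a qcc kernel and $\Phi_0$ the classical transform with kernel $\gr K$. By Theorem \ref{thm:main}, (b) and (c), it suffices to show that $\Phi_K$ preserves compact objects if and only if $\Phi_0$ does. We have $\gr\circ\,\Phi_K\simeq\Phi_0\circ\gr$ by \eqref{eq:grtensor}, and $\Phi_K\circ\iota\simeq\iota\circ\Phi_0$ by associativity of tensor products.

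The right adjoint $c$ of $\iota$ satisfies $\iota cM\simeq(M/\hbar)[-1]$, so $cM$ has the same cohomology sheaves as $(\gr M)[-1]$. With Theorem \ref{thm:deformation}, this gives adjunctions $\gr\dashv\iota\dashv c$ between $\D_\qcc$ and $\D_\qcoh$, in which $\iota$ and $c$ are conservative and preserve colimits. Hence $\gr$ and $\iota$ preserve compact objects and compact generators.

Let $P$ be a compact generator of $\D_\qcoh(\O_X)$. A colimit-preserving functor preserves compact objects as soon as it sends one compact generator to a compact object. If $\Phi_0$ preserves compact objects, then $\Phi_K(\iota P)\simeq\iota\Phi_0(P)$ is compact, so $\Phi_K$ preserves them too. Conversely, if $\Phi_K$ preserves compact objects, then $\Phi_0(\gr\iota P)\simeq\gr\Phi_K(\iota P)$ is compact, so $\Phi_0$ preserves them too.
\end{proof}

\appendix

\section{Derived operations}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:operations}]
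The $\infty$-category $\D(\B)$ is the localization of the category of complexes of $\B$-modules at the quasi-isomorphisms. The K-flat complexes of $R$-modules act on this category of complexes compatibly with quasi-isomorphisms, which gives the action of $\D(R)$. As on a ringed space \cite{Spaltenstein}, every complex has a functorial K-flat resolution, built from extensions by zero of the free modules of rank one defined by local objects of $\B$. So $\D(\B)$ is also the localization of the subcategory of K-flat complexes, which is stable under the action.

(1) Inverse image, extension by zero and restriction of scalars are exact. Extension of scalars and tensor products preserve quasi-isomorphisms when computed with K-flat complexes. On complexes, all these operations commute with direct sums, with cones and with the action of complexes of $R$-modules. They therefore descend to linear or bilinear functors.

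The right adjoint $g$ of a linear functor is lax linear, compatibly with the unit and counit \cite[\S 7.3.2]{HA}. If $g$ preserves colimits, then the structure map $V\otimes g(M)\to g(V\otimes M)$ is an equivalence for all $V\in\D(R)$, because it is one for $V=R$. The adjunction is then an adjunction of linear functors. So it only remains to see that $f_*$ preserves direct sums.

This question is local on $Y$, so we may assume that $\B$ is a sheaf of algebras. By Grothendieck's vanishing theorem, $f_*$ has finite cohomological dimension, and it can therefore be computed on any complex of flasque sheaves, bounded or not. On a Noetherian space, sections commute with direct sums, and direct sums of flasque sheaves are flasque \cite[\S III.2]{Hartshorne}. The claim follows.

(2) The tensor product over $R$ defines a linear functor
\[
\LMod_A(\D(\B))\simeq\D(A)\otimes_{\D(R)}\D(\B)\longrightarrow\D(\B\otimes_RA),
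\]
which takes the free module on $M$ to the extension of scalars of $M$. Both sides are monadic over $\D(\B)$, since their forgetful functors are conservative and preserve colimits. By the flatness assumption, both monads are $A\otimes_R(-)$, and the induced map between them is an equivalence. The functor is therefore an equivalence by the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5 and Corollary 4.7.3.16]{HA}.
\end{proof}

\end{document}
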